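\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathscr T}
\newcommand{\inv}{^{-1}}
\newcommand{\p}{\varphi}
\newcommand{\ilim}{\varprojlim}
\newcommand{\dlim}{\varinjlim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\rank}{rank}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\numberwithin{equation}{section}

\title[Flow Equivalence is Borel Complete]{Flow Equivalence of Cantor Minimal Systems is Borel Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that flow equivalence of minimal homeomorphisms of the Cantor set is Borel complete, and that so are homeomorphism and shape equivalence of their suspensions. The lower bound holds for every equivalence relation between conjugacy and shape equivalence, extending the recent theorem of Dai, Deng, Shi, Wu and Yang on conjugacy. We also prove that shape equivalence is already Borel complete for the tiling spaces of minimal binary subshifts.
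\end{abstract}
\maketitle

\section{Introduction}
The suspensions of Cantor minimal systems are the basic examples of one-dimensional minimal sets of flows, and their topological classification has a long history. Two of them are homeomorphic exactly when the underlying systems are flow equivalent (or Kakutani equivalent), possibly after reversing time~\cite{PS,AM}; see~\cite{CHL} for the higher-dimensional theory. Explicit complete invariants are known for solenoids~\cite{McCord}, for Denjoy continua~\cite{BW} and for substitution tiling spaces~\cite{BD}. Many of the invariants used in practice, such as \v Cech cohomology and the pro-fundamental group, depend only on the shape of the suspension~\cite{CH}.

Borel reducibility, introduced by Friedman and Stanley~\cite{FS}, measures how far such classifications can be pushed. An equivalence relation is \emph{Borel complete} if it has exactly the complexity of isomorphism of countable graphs. Camerlo and Gao proved that conjugacy of homeomorphisms of the Cantor set is Borel complete~\cite{CG}. The minimal case took much longer. Kaya showed that conjugacy of pointed Cantor minimal systems is a Borel relation~\cite{Kaya}, and Melleray showed that orbit equivalence is Borel complete~\cite{Melleray}. Deka, Garc\'\i a-Ramos, Kasprzak, Kunde and Kwietniak answered questions of Gao by proving that conjugacy and flip conjugacy are not Borel~\cite{Deka}. Dai, Deng, Shi, Wu and Yang then answered a question of Foreman by proving that conjugacy is Borel complete~\cite{Dai}.

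This leaves the corresponding problem for the suspensions. In ergodic theory, Gerber and Kunde proved that Kakutani equivalence is not Borel~\cite{GK}. To our knowledge, even this was open for Cantor minimal systems. The arguments of~\cite{Deka,Dai} recover the encoded object from an analysis of block codes, whereas a flow equivalence need not respect time and a shape equivalence need not come from a map of the spaces at all.

In this paper we determine the complexity of these problems: flow equivalence, homeomorphism and shape equivalence are all Borel complete. To each countable graph we attach a Cantor minimal system in such a way that isomorphic graphs give conjugate systems, while the graph can be read off from the shape of the suspension. Its vertices and edges appear as double covers, singled out by divisibility in twisted cohomology. A second construction shows that shape equivalence is Borel complete for the tiling spaces of minimal binary subshifts. For these spaces a flow equivalence is specified by finitely much data, so that homeomorphism is a Borel relation with countable classes. Their shapes are therefore strictly harder to classify than the spaces themselves.

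Several ingredients come from earlier work. The method of making an inverse limit independent of choices, by extending finite alphabets functorially through balanced words and amalgamating them one level at a time, is due to Dai et al.~\cite{Dai}; it rests on projective Fra\"\i ss\'e theory~\cite{IS,Kubis}. We give a self-contained version adapted to our labels. Marking parts of a structure by infinite divisibility at different primes is a familiar device for torsion-free abelian groups~\cite{Hjorth,DM,PaSh}. For subshifts we identify an inverse sequence of free groups by solving embedding problems. This is a discrete analogue of Iwasawa's criterion~\cite{Iwasawa}, which was applied to the profinite groups of sofic shifts by Costa and Steinberg~\cite{CS}.

Section~\ref{s:prelim} recalls the relevant notions and proves the upper bounds. Section~\ref{s:invariant} introduces the shape invariant and a criterion for computing it. Section~\ref{s:alphabets} sets up the alphabets from which our systems are built. The main theorem is stated in Section~\ref{s:main} and reduced there to a lemma on dihedral cocycles, whose proof occupies Section~\ref{s:technical}. The last section treats subshifts.

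\section{Flows and shape}\label{s:prelim}
We refer to~\cite{Gao} for descriptive set theory and to~\cite{MS} for shape theory. If $E$ and $E'$ are equivalence relations on standard Borel spaces, a \emph{Borel reduction} of $E$ to $E'$ is a Borel map $f$ such that $x\mathrel{E}y$ if and only if $f(x)\mathrel{E'}f(y)$. Isomorphism of countable structures in any countable language Borel reduces to isomorphism of simple graphs with vertex set $\NN$, and the latter relation is not Borel. A relation is \emph{Borel complete} if it and graph isomorphism reduce to each other.

Let $\Min(C)$ be the Polish space of minimal homeomorphisms of the Cantor set $C=\{0,1\}^{\NN}$. The \emph{suspension} of a system $(X,T)$ is the space $\Omega(X)$ obtained from $X\times[0,1]$ by identifying $(x,1)$ with $(Tx,0)$. For a subshift it is also called the \emph{tiling space}. Two systems are \emph{flow equivalent} if there is a homeomorphism of their suspensions taking oriented orbits to oriented orbits. We use two standard facts about Cantor minimal systems~\cite{PS,AM}. First, they are flow equivalent if and only if they have conjugate first return maps on some non-empty clopen subsets. Second, their suspensions are homeomorphic if and only if one system is flow equivalent to the other or to its inverse.

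A \emph{ladder} between inverse sequences $(K_n)$ and $(K'_n)$ in a category is a sequence of morphisms
\[
K_{n_0}\longleftarrow K'_{m_0}\longleftarrow K_{n_1}\longleftarrow K'_{m_1}\longleftarrow\cdots,
\]
with $n_0<n_1<\cdots$ and $m_0<m_1<\cdots$, in which the composite of any two consecutive morphisms is a bonding morphism. Inverse limits of sequences of finite complexes are \emph{shape equivalent} if and only if there is a ladder between the sequences in the homotopy category. For Cantor minimal systems, each of the following relations implies the next: conjugacy, flow equivalence, homeomorphism of suspensions, homotopy equivalence of suspensions, shape equivalence of suspensions.

\begin{Prop}\label{upper}
Flow equivalence, homeomorphism of suspensions and shape equivalence of suspensions, as relations on $\Min(C)$, Borel reduce to graph isomorphism.
\end{Prop}
\begin{proof}
Given $T$, consider the first return maps to non-empty clopen subsets of the towers of constant height over $T$. This is a countable family of systems flow equivalent to $T$. It contains a conjugate of every Cantor system flow equivalent to $T$, since such a system is a tower of bounded height over a first return map of $T$. Represent each member of the family by its Boolean algebra of clopen sets with the induced automorphism. Take the disjoint union of infinitely many copies of each of these structures, with an equivalence relation whose classes are the copies. By Stone duality, the result is a complete invariant of flow equivalence, and it depends on $T$ in a Borel way. Including the inverse systems as well gives a complete invariant for homeomorphism.

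For shape, let $K_n$ be the directed graph whose vertices are the cylinders of length $n$, with an edge from $U$ to $U'$ if $TU\cap U'\neq\emptyset$. Then the suspension is $\ilim K_n$, and $K_n$ is locally constant as a function of $T$. The homotopy category of finite graphs has a countable skeleton. By Yoneda's lemma, two inverse sequences in it are pro-isomorphic if and only if the functors $P\mapsto\dlim\,[K_n,P]$ are isomorphic. Such a functor is a countable structure, with a sort for each object and a function symbol for each morphism, and it too depends on $T$ in a Borel way.
\end{proof}

\section{Double covers and divisibility}\label{s:invariant}

\subsection{A shape invariant}
Let $(F_n)$ be an inverse sequence of finitely generated groups with bonding maps $\sigma_n\colon F_{n+1}\to F_n$, and put
\[
\mathscr X=\dlim\Hom(F_n,\{\pm1\}).
\]
An element $\eta\neq1$ of $\mathscr X$ is represented by a non-trivial character of $F_n$ for all large $n$. Write $\ZZ_\eta$ for $\ZZ$ with the action through $\eta$, and set $H(\eta)=\dlim H^1(F_n;\ZZ_\eta)$. For an odd prime $p$, let $\Sigma_p$ be the set of all $\eta\neq 1$ such that $H(\eta)$ contains an element of infinite order divisible by every power of $p$.

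\begin{Lemma}\label{invariant}
Let $\Omega=\ilim K_n$, where the $K_n$ are finite connected complexes with compatible base points, and let $F_n=\pi_1(K_n)$. Then the group $\mathscr X$ with its subsets $\Sigma_3$ and $\Sigma_5$ depends, up to isomorphism, only on the shape of $\Omega$.
\end{Lemma}
\begin{proof}
A ladder in the homotopy category gives a ladder of fundamental groups that commutes up to inner automorphisms. It therefore induces an isomorphism between the groups $\mathscr X$. If $f$ is a cocycle with values in $\ZZ_\eta$, then
\[
f(gxg\inv)=\eta(g)f(x)+(1-\eta(x))f(g),
\]
so an inner automorphism acts on twisted cohomology by a sign. Hence, for corresponding characters, the induced diagram of cohomology groups commutes up to signs. Changing the signs of its maps one after another makes it commute. Thus the corresponding groups $H(\eta)$ are isomorphic.
\end{proof}

\subsection{The groups associated to a graph}
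Fix a simple graph $\Gamma$ on $\NN$. For a finite set $S\subseteq\NN$, let $J(S)$ consist of the singletons of $S$ and the edges of $\Gamma$ contained in $S$. Put $p_j=3$ if $j$ is a singleton and $p_j=5$ if $j$ is an edge. For $\epsilon\in\{\pm1\}^S$ write $\epsilon_j=\prod_{v\in j}\epsilon_v$. Define
\[
Q(S)=\ZZ^{J(S)}\rtimes\{\pm1\}^S,\qquad
(t,\epsilon)(t',\epsilon')=\bigl((t_j+\epsilon_jt'_j)_j,\ \epsilon\epsilon'\bigr).
\]
We regard $\epsilon_j$ as a character of $Q(S)$ and $t_j$ as a cocycle with values in $\ZZ_{\epsilon_j}$. The group $Q(S)$ is generated by the basis vectors $e_j$, for $j\in J(S)$, and the sign changes $s_v$, for $v\in S$.

If $S'\subseteq S$, forgetting coordinates is an epimorphism $Q(S)\to Q(S')$, written $a\mapsto a|_{S'}$. It commutes with the injective endomorphism
\[
\delta(t,\epsilon)=\bigl((p_jt_j)_j,\ \epsilon\bigr).
\]
We also write $\delta^r\colon Q(S)\to Q(S')$ for the composite of $\delta^r$ with restriction. Let $D_p$ be the dihedral group of maps $z\mapsto\pm z+t$ of $\ZZ/p\ZZ$.

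\begin{Def}[$\Gamma$-tower]
A \emph{$\Gamma$-tower} is an inverse sequence $(F_n,\sigma_n)$ of finitely generated groups, together with finite sets $S_0\subseteq S_1\subseteq\cdots$ with union $\NN$ and epimorphisms $\lambda_n\colon F_n\to Q(S_n)$ satisfying $\lambda_n\sigma_n=\delta\lambda_{n+1}$. It is \emph{tight} if, for $p\in\{3,5\}$, every epimorphism $\theta\colon F_n\to D_p$ such that $\theta\sigma_n$ has image of order $2$ factors through $\lambda_n$.
\end{Def}

In a $\Gamma$-tower the characters $\epsilon_j\lambda_n$ are compatible. They define an element of $\mathscr X$, again denoted by $\epsilon_j$. Distinct $j$ give distinct non-trivial elements, because the $\lambda_n$ are onto.

\begin{Prop}\label{recover}
For a tight $\Gamma$-tower and $p\in\{3,5\}$, one has $\Sigma_p=\{\epsilon_j\mid p_j=p\}$. Consequently, $\Gamma$ is isomorphic to the graph on $\Sigma_3$ in which $\eta$ and $\eta'$ are adjacent when $\eta\eta'\in\Sigma_5$.
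\end{Prop}
\begin{proof}
Let $j\in J(S_n)$. The cocycle $t_j\lambda_n$ takes the value $1$ on a preimage of $e_j$, where every coboundary vanishes. So its class has infinite order. Since $t_j\lambda_n\sigma_n=p_jt_j\lambda_{n+1}$, its image in $H(\epsilon_j)$ has infinite order and is divisible by every power of $p_j$. Thus $\epsilon_j\in\Sigma_{p_j}$.

Conversely, let $\eta\in\Sigma_p$, and consider only levels at which $\eta$ is defined. As $\eta$ is non-trivial and $p$ is odd, $H^0(F_n;\ZZ_\eta/p)=0$. The long exact sequence then shows that $H^1(F_n;\ZZ_\eta)$ has no $p$-torsion, and that a class is divisible by $p$ exactly when its reduction modulo $p$ is zero. In particular, $H(\eta)$ has no $p$-torsion.

Take $h\in H^1(F_n;\ZZ_\eta)$ whose image in $H(\eta)$ has infinite order and is divisible by all powers of $p$. The group $H^1(F_n;\ZZ_\eta)$ is finitely generated, so $h=p^kh'$ with $h'$ not divisible by $p$. But $h'$ is divisible by $p$ in $H(\eta)$, since there is no $p$-torsion. Hence there is $m\geq n$ such that the reduction of $h'$ is non-zero at level $m$ and zero at level $m+1$.

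A cocycle representing this reduction defines, together with $\eta$, a homomorphism $\theta\colon F_m\to D_p$. A subgroup of $D_p$ containing a reflection either has order $2$ or is all of $D_p$, and the first case occurs for the image precisely when the cocycle is a coboundary. So $\theta$ is onto and $\theta\sigma_m$ has image of order $2$. By tightness, $\theta=\psi\lambda_m$ for an epimorphism $\psi\colon Q(S_m)\to D_p$.

The image of $\ZZ^{J(S_m)}$ under $\psi$ is an abelian normal subgroup, so it consists of translations. It is non-trivial because $D_p$ is not abelian. Choose $j$ with $\psi(e_j)\neq1$. Applying $\psi$ to the relation $ae_ja\inv=e_j^{\epsilon_j(a)}$ gives $\eta=\epsilon_j$. Finally, $e_j^{p_j}$ belongs to the image of $\lambda_m\sigma_m=\delta\lambda_{m+1}$. The translation $\psi(e_j)^{p_j}$ thus lies in a group of order $2$, so it is trivial and $p=p_j$.
\end{proof}

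\section{Labelled alphabets}\label{s:alphabets}
We keep the graph $\Gamma$ fixed. Let $\Lambda(S)$ be the set of $(t,\epsilon)\in Q(S)$ with all $t_j\in\{-1,0,1\}$. It is a finite generating set that contains $1$ and is closed under inverses. Restriction maps $\Lambda(S)$ onto $\Lambda(S')$ with fibres of equal size.

\begin{Lemma}\label{presentation}
Let $\psi$ be a map from $\Lambda(S)$ to a group such that $\psi(ab)=\psi(a)\psi(b)$ whenever $a,b,ab\in\Lambda(S)$. Then $\psi$ extends to a homomorphism on $Q(S)$.
\end{Lemma}
\begin{proof}
The map $\psi$ preserves the identity and inverses. The group $Q(S)$ is presented by the relations $e_ie_j=e_je_i$ for $i\neq j$, $s_v^2=1$, $s_us_v=s_vs_u$ and $s_ve_j=e_j^{\epsilon_j(s_v)}s_v$. In each relation the common value of the two sides lies in $\Lambda(S)$. So there is a homomorphism agreeing with $\psi$ on the generators. It agrees with $\psi$ on $\Lambda(S)$, since each element of $\Lambda(S)$ is a product of generators and their inverses with all partial products in $\Lambda(S)$.
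\end{proof}

\begin{Def}[Labelled alphabet]
A \emph{labelled alphabet} is a finite set $A$ together with a finite set $S_A\subseteq\NN$, a surjection $\lambda\colon A\to\Lambda(S_A)$ and, for each $a\in\Lambda(S_A)$, a rational probability measure $\mu_a$ with support $\lambda\inv(a)$. If $S_B\supseteq S_A$, a \emph{morphism} $f\colon B\to A$ is a map carrying $\mu_b$ to $\mu_{b|_{S_A}}$ for every $b\in\Lambda(S_B)$.
\end{Def}

Morphisms are onto and commute with labels, up to restriction. We write $\mu(x)=\mu_{\lambda(x)}(x)$. The \emph{label} of a word is the product in $Q(S_A)$ of the labels of its letters. The \emph{trivial} alphabet has one letter and $S_A=\emptyset$.

Morphisms $f\colon B\to A$ and $f'\colon B'\to A$ have an \emph{amalgam}, defined as follows. Put $S=S_B\cup S_{B'}$. The letters are the triples $(a,x,x')$ in $\Lambda(S)\times B\times B'$ such that
\[
\lambda(x)=a|_{S_B},\qquad \lambda(x')=a|_{S_{B'}},\qquad f(x)=f'(x').
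\]
Such a letter has label $a$ and weight $\mu(x)\mu(x')/\mu(f(x))$. Summing over $x'$ gives $\mu(x)$, and symmetrically. So this is a labelled alphabet, and its projections to $B$ and $B'$ are morphisms whose composites to $A$ agree.

\subsection*{Cores}
A \emph{core of type} $a=(t,\epsilon)\in\Lambda(S_A)$ is a word of length $18$ with label $\delta(a)$. We choose a random core of type $a$ in three steps.
\begin{enumerate}
\item Choose the sign parts of labels $a_1,\ldots,a_{18}$ uniformly, subject to their product being $\epsilon$.
\item Independently for each $j$, choose the $j$-th coordinates of $a_1,\ldots,a_{18}$ uniformly in $\{-1,0,1\}^{18}$, subject to $t_j(a_1\cdots a_{18})=p_jt_j$. This is possible for any signs, since $|p_jt_j|\leq5$.
\item Choose the letters independently according to $\mu_{a_1},\ldots,\mu_{a_{18}}$.
\end{enumerate}
Every core of type $a$ has positive rational probability. The second step for $j$ involves only the signs at the vertices in $j$. Therefore a morphism $B\to A$, applied letter by letter, carries the random core of type $b$ to the random core of type $b|_{S_A}$.

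\subsection*{Balanced words}
Choose $a,b\in\Lambda(S_A)$ uniformly and independently, and then choose four letters independently according to $\mu_{a\inv},\mu_a,\mu_b,\mu_{b\inv}$. This defines a rational probability measure $\nu$ on $A^4$, which is preserved by morphisms. Let $q$ be a positive integer such that $q\nu$ is integer valued. A word is \emph{balanced} if it is a concatenation of $q$ words of length $4$ among which each $\beta\in A^4$ appears exactly $q\nu(\beta)$ times.

A balanced word has trivial label and contains every word of length $2$. The symmetric group on the $q$ positions acts transitively on the balanced words. Hence a morphism carries the uniform distribution on balanced words to the uniform distribution on balanced words.

Now define a labelled alphabet $\Phi_q(A)$ with the same set $S_A$. Its letters are the words $ucu'$, where $u,u'$ are balanced and $c$ is a core. The label of this letter is the type of $c$. The measure $\mu_a$ is obtained by choosing $u$ and $u'$ uniformly and $c$ as a random core of type $a$, all independently. By the preceding remarks, applying a morphism $B\to A$ letter by letter gives a morphism $\Phi_q(B)\to\Phi_q(A)$. Thus $\Phi_q$ is a functor wherever it is defined. It takes the trivial alphabet to a trivial alphabet.

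\subsection*{Levels}
The \emph{size} of $A$ is the maximum of $|A|$ and the denominators of its weights. It bounds $|S_A|$. So there are only finitely many alphabets of a given size up to renaming letters and vertices, even when $\Gamma$ is allowed to vary. We can therefore choose integers $1=M_0<M_1<\cdots$ and $q_0,q_1,\ldots$, independently of $\Gamma$, such that:
\begin{enumerate}
\item $\Phi_{q_n}$ is defined on all alphabets of size at most $M_n$;
\item the resulting alphabets, and all amalgams of morphisms between them, have size at most $M_{n+1}$.
\end{enumerate}
Write $\Phi_{n,k}=\Phi_{q_{k-1}}\cdots\Phi_{q_n}$, with $\Phi_{n,n}$ the identity.

Let $\mathscr C(\Gamma)$ be the category whose objects are the pairs $(A,n)$ with $A$ of size at most $M_n$. For $k\geq n$, an arrow $f\colon(B,k)\to(A,n)$ is a morphism $B\to\Phi_{n,k}(A)$. Its composite with $g\colon(B',l)\to(B,k)$ is $\Phi_{k,l}(f)g$. The trivial alphabet at level $0$ is a terminal object.

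An inverse sequence $(A_n,n)_{n\geq0}$ in $\mathscr C(\Gamma)$ is \emph{generic} if $A_0$ is trivial and, for every arrow $g\colon(B,k)\to(A_n,n)$, there are $m>k$ and an arrow $h\colon(A_m,m)\to(B,k)$ such that $gh$ is the bonding arrow.

\begin{Lemma}\label{generic}
There is a generic sequence in $\mathscr C(\Gamma)$, and it can be chosen to depend on $\Gamma$ in a Borel way. In any generic sequence the sets $S_{A_n}$ exhaust $\NN$. Any two generic sequences are joined by a ladder.
\end{Lemma}
\begin{proof}
Code objects and arrows by natural numbers. Suppose that the sequence has been constructed through level $m-1$. Among the arrows $g\colon(B,k)\to(A_n,n)$ with $n\leq k<m$ that have not yet been treated, take the one with least code. There is one, since the identity of $(A_{m-1},m-1)$ has not been treated. Both $\Phi_{k,m}(B)$ and $\Phi_{m-1,m}(A_{m-1})$ map to $\Phi_{n,m}(A_n)$, by means of $g$ and the bonding arrow respectively. Let $A_m$ be their amalgam. It has size at most $M_m$, and its projections provide the required arrow $h$ and the next bonding arrow. Every arrow to a term of the sequence is eventually treated. Each step inspects only a finite part of $\Gamma$, so the construction is Borel.

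For a finite set $S$, the set $B=\Lambda(S)$ labelled by the identity is an alphabet, and $(B,k)$ is an object for large $k$. Genericity applied to its arrow to $(A_0,0)$ gives $S\subseteq S_{A_m}$ for some $m$.

Given two generic sequences, start with the arrow $(A'_0,0)\to(A_0,0)$. Apply genericity of the two sequences alternately, each time to the last arrow constructed. This produces a ladder.
\end{proof}

\section{The main result and a reduction}\label{s:main}

\begin{Thm}\label{main}
There is a Borel map $\Gamma\mapsto X_\Gamma$ from simple graphs on $\NN$ to $\Min(C)$ such that the following are equivalent:
\begin{enumerate}
\item $\Gamma$ and $\Gamma'$ are isomorphic;
\item $X_\Gamma$ and $X_{\Gamma'}$ are conjugate;
\item $\Omega(X_\Gamma)$ and $\Omega(X_{\Gamma'})$ are shape equivalent.
\end{enumerate}
\end{Thm}
\begin{proof}
Put $h_0=1$ and $h_{n+1}=(8q_n+18)h_n$. For an object $(A,n)$, let $\TT(A,n)$ be the compact space of tilings of $\RR$ by intervals of length $h_n$, each carrying a letter of $A$. An arrow $(B,k)\to(A,n)$ induces a continuous map $\TT(B,k)\to\TT(A,n)$: apply the morphism to each letter and then subdivide $k-n$ times. These maps commute with translations, and they make $\TT$ a functor.

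Let $(A_n,n)$ be the generic sequence of Lemma~\ref{generic}, and set $\Omega=\ilim\TT(A_n,n)$. Let $X_\Gamma\subseteq\Omega$ consist of the points whose tiles have integer endpoints, with translation by $1$ as the dynamics. It is a compact metrizable zero-dimensional system with suspension $\Omega$.

A basic neighbourhood of a point of $X_\Gamma$ prescribes its tiling of some level on a bounded interval. For large $m$, this interval lies in two adjacent tiles of level $m$. The corresponding pair of letters occurs in every tile of level $m+1$, because balanced words contain all pairs. Hence every orbit meets the neighbourhood, and $X_\Gamma$ is minimal. There are no periodic points, since a period would be divisible by every $h_n$. So $X_\Gamma$ is a Cantor minimal system.

Numbering the letters of $A_n$ by integers at most $M_n$ realizes $X_\Gamma$ as a closed invariant subset of a fixed zero-dimensional system. This subset is a Borel function of $\Gamma$. The usual identification of a perfect zero-dimensional compactum with $C$, by successively splitting clopen sets taken from a fixed list, then gives a Borel map into $\Min(C)$.

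An isomorphism from $\Gamma'$ to $\Gamma$ carries a generic sequence of $\mathscr C(\Gamma')$ to a generic sequence of $\mathscr C(\Gamma)$, without changing the spaces of tilings or the maps between them. Applying $\TT$ to the ladder of Lemma~\ref{generic} yields a homeomorphism of the inverse limits. It commutes with translations and preserves the tiling of level $0$. Thus (1) implies (2). Clearly (2) implies (3).

To prove that (3) implies (1), it suffices by Lemma~\ref{invariant} and Proposition~\ref{recover} to express $\Omega$ as an inverse limit of finite graphs whose fundamental groups form a tight $\Gamma$-tower.

For an alphabet $A$, let $K(A)$ be the graph with vertex set $A$ and one directed edge $(x,y)$ for each $x,y\in A$, including loops. Mark the midpoint of every tile of level $0$. Inductively, the mark of a tile of level $n+1$, subdivided according to a word $ucu'$, is the mark of the first tile of $c$. The distance from the mark of a tile to its endpoints tends to infinity with the level.

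Map $\TT(A_n,n)$ onto $K(A_n)$ by recording the letters at the two consecutive marks surrounding the origin and the position of the origin between them. If the origin is a mark, record the corresponding vertex. These maps intertwine subdivision with the composites
\[
K(A_{n+1})\longrightarrow K(\Phi_{q_n}(A_n))\longrightarrow K(A_n).
\]
Here the first map is induced by the bonding morphism. The second sends an edge $(w,w')$ to the path read in $ww'$ from the first core letter of $w$ to the first core letter of $w'$. A point of $K(A_n)$ determines the tilings of level at most $n$ on an interval about the origin whose radius tends to infinity with $n$. So the induced map $\Omega\to\ilim K(A_n)$ is injective. It is onto by compactness, and hence is a homeomorphism.

Choose a compatible sequence of vertices as base points, and put $F_n=\pi_1(K(A_n))$. Assigning $\lambda(x)$ to each edge $(x,y)$ defines a homomorphism $\lambda_n\colon F_n\to Q(S_{A_n})$. It is onto: if $x$ is the base point, its image contains $\lambda(x)$ and $\lambda(x)\lambda(y)$ for every letter $y$. Balanced words have trivial label and a core of type $a$ has label $\delta(a)$, so $\lambda_n\sigma_n=\delta\lambda_{n+1}$. We have therefore obtained a $\Gamma$-tower.

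The map $K(A_{n+1})\to K(\Phi_{q_n}(A_n))$ has a section preserving base points, because it comes from a surjection of alphabets. It is thus onto on fundamental groups. Tightness now follows from the next lemma, which is proved in Section~\ref{s:technical}.

\begin{Lemma}\label{technical}
Let $A$ be a labelled alphabet for which $\Phi_q(A)$ is defined, and let $p$ be an odd prime. Suppose that $\theta\colon\pi_1(K(A))\to D_p$ is an epimorphism whose composite with $\pi_1(K(\Phi_q(A)))\to\pi_1(K(A))$ has image of order $2$. Then $\theta$ factors through the label homomorphism $\pi_1(K(A))\to Q(S_A)$.
\end{Lemma}

Granting the lemma, the proof of Theorem~\ref{main} is complete.
\end{proof}

Together with Proposition~\ref{upper}, this gives the announced conclusion.

\begin{Cor}
Graph isomorphism Borel reduces to every equivalence relation on $\Min(C)$ lying between conjugacy and shape equivalence of suspensions. Flow equivalence, homeomorphism of suspensions and shape equivalence of suspensions are Borel complete. In particular, none of them is a Borel relation.
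\end{Cor}

\section{The proof of Lemma~\ref{technical}}\label{s:technical}
In this section $D_p$ acts on the right of $\ZZ/p\ZZ$. Note that an element of $D_p$ is determined by its values at two distinct points.

\begin{proof}[Proof of Lemma~\ref{technical}]
Represent $\theta$ by assigning an element $\p_{xy}\in D_p$ to each edge $(x,y)$. Let $\eta_{xy}=\pm1$ be its linear coefficient. For a word $x_0\cdots x_k$, put
\[
\p(x_0\cdots x_k)=\p_{x_0x_1}\cdots\p_{x_{k-1}x_k}.
\]

The subgroup of order $2$ in the hypothesis fixes a point $z_*$. Let $w_0$ be the base point of $K(\Phi_q(A))$, and fix a balanced word $u$. Consider the closed paths from $w_0$ to the vertex $ucu$ and back, as $c$ ranges over the cores. Their images in $K(A)$ are spelled by words $\alpha c\beta$, where $\alpha$ and $\beta$ are non-empty and independent of $c$. Thus $z_*\p(\alpha c\beta)=z_*$ for every core $c$.

For a word $v$, put $z(v)=z_*\p(\alpha v)$. We claim that, for every letter $y$,
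\begin{equation}\label{replace}
z(vy)=z(v'y)\quad\text{if }|v|=|v'|\leq8\text{ and }\lambda(v)=\lambda(v').
\end{equation}
Indeed, $vy$ extends to a word $vys$ of length $18$ with trivial label: append letters with the inverse labels in reverse order, and pad with letters of trivial label. Both $vys$ and $v'ys$ are then cores. So the bijection $\p(ys\beta)$ sends both $z(vy)$ and $z(v'y)$ to $z_*$, proving~\eqref{replace}.

Next we show that there are words $v,v'$ of the same length, at most $3$, and a letter $y$ such that
\begin{equation}\label{two}
z(vy)\neq z(v'y).
\end{equation}
Suppose otherwise. For $0\leq k\leq3$, let $g_k(y)$ be the common value of $z(vy)$ over the words $v$ of length $k$. Then $g_k(x)\p_{xy}=g_{k+1}(y)$ for all $x,y$ and $k\leq2$. With $d_k=g_{k+1}-g_k$, it follows that
\[
d_1(y)=\eta_{xy}d_0(x),\qquad d_2(y)=\eta_{xy}d_1(x).
\]
If $d_0$ vanishes at some letter, then $d_1=0$ and $g_1(x)\p_{xy}=g_1(y)$ for all $x,y$. The image of $\theta$ would then fix a point, contrary to surjectivity. So $d_0$ and $d_1$ vanish nowhere, and $d_1(x)/d_0(x)=d_2(y)/d_1(y)$ for all $x,y$. Hence $d_1=\kappa d_0$ for a constant $\kappa$, and $\kappa=\eta_{xx}=\pm1$.

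If $\kappa=1$, then $d_0(y)=\eta_{xy}d_0(x)$. Every closed path then has linear coefficient $1$, again contrary to surjectivity. If $\kappa=-1$, then $g_2=g_0$, and $g=(g_0+g_1)/2$ satisfies $g(x)\p_{xy}=g(y)$. Once more the image of $\theta$ would fix a point. This establishes~\eqref{two}.

Fix a letter $o$ with trivial label. By~\eqref{two}, the points $z(vyo)$ and $z(v'yo)$ are distinct. Let $s,s'$ be words of the same length, at most $3$, with the same label. The words $vyos$ and $vyos'$ have length at most $8$, so~\eqref{replace} gives $z(vyoso)=z(vyos'o)$. The same holds with $v'$ in place of $v$. Thus $\p(oso)$ and $\p(os'o)$ agree at two points, and therefore
\begin{equation}\label{relations}
\p(oso)=\p(os'o)\quad\text{if }|s|=|s'|\leq3\text{ and }\lambda(s)=\lambda(s').
\end{equation}

Put $\zeta=\p_{oo}$ and $\gamma_x=\zeta\inv\p_{ox}$. Replace $\p_{xy}$ by $\gamma_x\p_{xy}\gamma_y\inv$. This changes $\theta$ only by conjugation, and it preserves~\eqref{relations} because $\gamma_o=1$. We now have $\p_{ox}=\zeta$ for all $x$. Write $\psi(x)=\p_{xo}$. Applying~\eqref{relations} to $xo$ and $ox$ shows that $\zeta$ commutes with every $\psi(x)$. Applying it to $xyo$ and $xoy$ gives
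\[
\zeta\,\p_{xy}\,\psi(y)\,\zeta=\zeta\,\psi(x)\,\zeta\,\psi(y),
\]
whence $\p_{xy}=\psi(x)$. Since $\theta$ is onto, the elements $\psi(x)$ generate $D_p$. So $\zeta$ is central, and hence trivial.

If $\lambda(x)\lambda(y)=\lambda(x')$, then~\eqref{relations} applied to $xy$ and $x'o$ yields $\psi(x)\psi(y)=\psi(x')$. Taking $y=o$ shows that $\psi(x)$ depends only on $\lambda(x)$. By Lemma~\ref{presentation}, the resulting map on $\Lambda(S_A)$ extends to a homomorphism $Q(S_A)\to D_p$. It sends the label of each edge $(x,y)$ to $\p_{xy}$, and so $\theta$ factors as required.
\end{proof}

\section{Tiling spaces of subshifts}\label{s:subshifts}
Conjugacy of subshifts is a Borel relation, so Theorem~\ref{main} cannot hold with subshifts in place of Cantor systems. Nevertheless, the equivalence of (1) and (3) survives.

\begin{Thm}\label{subshifts}
There is a Borel map $\Gamma\mapsto Y_\Gamma$ from simple graphs on $\NN$ to infinite minimal subshifts of $\{0,1\}^{\ZZ}$ such that $\Gamma\cong\Gamma'$ if and only if $\Omega(Y_\Gamma)$ and $\Omega(Y_{\Gamma'})$ are shape equivalent. Hence shape equivalence of the tiling spaces of minimal binary subshifts is Borel complete.
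\end{Thm}

This time the ladder will be built from homomorphisms of free groups. A \emph{marked group} is a tuple $(F,\lambda,S,n)$, where $F$ is a finitely generated free group, $\lambda\colon F\to Q(S)$ is an epimorphism and $n\in\NN$. For $S'\supseteq S$ and $k\geq n$, put
\[
F[S',k]=\{(g,a)\in F\times Q(S')\mid\lambda(g)=\delta^{k-n}(a)\}.
\]
The projection of this group to $F$ has image of index at most $5^{(k-n)|J(S)|}$. Its kernel is the kernel of restriction $Q(S')\to Q(S)$, which is generated by some of the $e_j$ and $s_v$. By Schreier's formula, $F[S',k]$ is generated by at most
\begin{equation}\label{rankbound}
5^{(k-n)|J(S)|}\rank F+|J(S')|+|S'|
\end{equation}
elements.

An \emph{arrow} $(F',\lambda',S',k)\to(F,\lambda,S,n)$ is a homomorphism $\sigma\colon F'\to F$ such that $(\sigma,\lambda')$ maps $F'$ onto $F[S',k]$. An arrow induces a surjection $F'[S'',l]\to F[S'',l]$ for all $S''\supseteq S'$ and $l\geq k$, and so arrows compose. The trivial group, with $S=\emptyset$ and $n=0$, is a terminal object. We write $F(B)$ for the free group on a set $B$.

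\begin{Lemma}\label{substitution}
Let $(F(B),\lambda,S,n)$ be a marked group such that $|B|\geq2$, some letter $o\in B$ has trivial label, and $\lambda(B^*)=Q(S)$. Given $S'\supseteq S$ and $r\geq1$, there are a marked group $(F(B'),\lambda',S',n+1)$ with the same three properties and an arrow $\sigma\colon F(B')\to F(B)$ such that:
\begin{enumerate}
\item a free factor of $F(B')$ of rank $r$ lies in $\ker\sigma\cap\ker\lambda'$;
\item for $x\in B'$, the element $\sigma(x)$ is a positive word that begins with $oo$, ends with $o$ and contains every letter;
\item every bi-infinite concatenation of the words $\sigma(x)$ determines its cutting points and its letters $x$ uniquely.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $E=F(B)[S',n+1]$. We first show that $E$ is generated by its elements $(v,a)$ with $v\in B^*$. For each $u\in B^*$, choose $\bar u\in B^*$ with $\lambda(\bar u)=\lambda(u)\inv$. Let $N$ be the subgroup of $F(B)$ generated by the positive words of trivial label. For such a word $y$, we have
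\[
uyu\inv=(uy\bar u)(u\bar u)\inv,\qquad u\inv yu=(\bar uu)\inv(\bar uyu).
\]
So $N$ is normal. Every element of $F(B)$ is congruent modulo $N$ to a positive word, and it follows that $N=\ker\lambda$. Given $(g,a)\in E$, choose $v\in B^*$ with $\lambda(v)=\lambda(g)$. Then $(g,a)=(gv\inv,1)(v,a)$ with $gv\inv\in N$, proving the claim.

By~\eqref{rankbound}, we may choose a finite generating set $B'$ of $E$ consisting of such pairs. We require that their second coordinates include all of $\Lambda(S')$ and that $B'$ contain $b_i=(o^i,1)$ for $0\leq i\leq r+1$. Multiplying the other generators by positive powers of $b_1$, we can arrange that the first coordinates are pairwise distinct.

Since $\lambda(B^*)=Q(S)$, there is a positive word $w$ of trivial label that contains every letter and that begins and ends with a letter other than $o$. Choose $\ell>|wvw|$ for all $(v,a)\in B'$. Regard $B'$ as an alphabet and define
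\[
\sigma(v,a)=o^\ell wvwo,\qquad\lambda'(v,a)=a.
\]
Then $(\sigma,\lambda')$ takes values in $E$. It sends $(v,a)b_0\inv\in F(B')$ to the conjugate of $(v,a)\in E$ by the fixed element $(o^\ell w,1)\in E$. It is therefore onto, and $\sigma$ is an arrow. The three standing properties hold for $B'$ by construction.

For $2\leq i\leq r+1$, replace $b_i$ by $b_ib_0\inv(b_1b_0\inv)^{-i}$. This gives a new basis of $F(B')$, in which these $r$ elements are killed by $\sigma$ and $\lambda'$. So (1) holds, and (2) is clear. In a concatenation of the words $\sigma(x)$, the runs of $o$ of length $\ell+1$ occur precisely at the cutting points. As the words $\sigma(x)$ are distinct, (3) follows.
\end{proof}

Put $S_n=\{0,\ldots,n-1\}$. Start with $B_0=\{0,1\}$, labelled by the trivial group, and apply Lemma~\ref{substitution} repeatedly. We obtain an inverse sequence of marked groups
\[
\mathbf F_n=(F(B_n),\lambda_n,S_n,n)
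\]
with bonding arrows $\sigma_n$, where we take $r=n!$ when constructing $\mathbf F_n$. The next lemma says that this sequence solves every embedding problem.

\begin{Lemma}\label{embedding}
Let $f\colon\mathbf F_n\to\mathbf G$ and $g\colon\mathbf H\to\mathbf G$ be arrows of marked groups. For all large $m$ there is an arrow $h\colon\mathbf F_m\to\mathbf H$ such that $gh=f\sigma_n\cdots\sigma_{m-1}$.
\end{Lemma}
\begin{proof}
Let $G$ and $H$ be the underlying free groups. For large $m>n$, the groups $E=H[S_m,m]$ and $E_0=G[S_m,m]$ are defined, and the given arrows induce epimorphisms
\[
F(B_m)\xrightarrow{\ \alpha\ }E_0\xleftarrow{\ \beta\ }E.
\]
The bound~\eqref{rankbound} for $E$ grows at most exponentially with $m$. So we may assume that $E$ is generated by $m!$ elements.

Write $F(B_m)=F'*F''$, where $F''$ is the free factor of rank $m!$ from Lemma~\ref{substitution}. Then $\alpha$ kills $F''$ and maps $F'$ onto $E_0$. Since $F'$ is free, there is a homomorphism $\tau\colon F'\to E$ with $\beta\tau=\alpha|_{F'}$. For each chosen generator $y$ of $E$, pick $x\in F'$ with $\alpha(x)=\beta(y)$. Send the basis elements of $F''$ to the resulting elements $y\tau(x)\inv\in\ker\beta$.

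This extends $\tau$ to an epimorphism $F(B_m)\to E$ with $\beta\tau=\alpha$. Its second coordinate is $\lambda_m$, because $\beta$ preserves second coordinates. Its first coordinate is therefore the required arrow $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{subshifts}]
Give a letter $x\in B_n$ the length $|\sigma_0\cdots\sigma_{n-1}(x)|$. The shortest length tends to infinity with $n$. Let $\TT_n$ be the space of tilings of $\RR$ by these tiles. By Lemma~\ref{substitution}(3), the subdivision maps $\TT_{n+1}\to\TT_n$ are injective. Hence $\ilim\TT_n$ embeds in $\TT_0$ as the tiling space of a binary subshift $Y_\Gamma$. If every choice in Lemma~\ref{substitution} is made least in a fixed enumeration, then $Y_\Gamma$ is a Borel function of $\Gamma$.

Let $o_n\in B_n$ be the letter $o$ used to construct $\sigma_n$. Every boundary between tiles of level $n+1$ has a tile $o_n$ on each side. So, for large $n$, a given bounded patch lies either in a single tile of level $n+1$ or in a pair $o_no_n$. By Lemma~\ref{substitution}(2), it occurs in every tile of level $n+2$. Thus $Y_\Gamma$ is minimal. A period of a point would preserve its tilings of all levels, which is impossible. So $Y_\Gamma$ is infinite.

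Let $R_n$ be the wedge of circles indexed by $B_n$, with the above lengths. Recording the position of the origin in its tile maps $\TT_n$ onto $R_n$. Subdivision induces maps $R_{n+1}\to R_n$, which act as $\sigma_n$ on fundamental groups. A point of $R_{n+1}$ determines the tiling of level $n$ to at least the length of $o_n$ on either side of the origin. It follows, as for substitutions that force the border~\cite{AP}, that $\Omega(Y_\Gamma)\cong\ilim R_n$.

The groups $F(B_n)$ form a $\Gamma$-tower, and we check that it is tight. Since $\sigma_n$ is an arrow, its image contains $\ker\lambda_n$. Suppose $\theta\colon F(B_n)\to D_p$ is onto and $\theta\sigma_n$ has image of order $2$. Then $\theta(\ker\lambda_n)$ is a normal subgroup of $D_p$ of order at most $2$, and so is trivial. By Lemma~\ref{invariant} and Proposition~\ref{recover}, the shape of $\Omega(Y_\Gamma)$ determines $\Gamma$ up to isomorphism.

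Conversely, an isomorphism from $\Gamma'$ to $\Gamma$ carries the sequence built for $\Gamma'$ to a sequence $(\mathbf F'_n)$ of marked groups for $\Gamma$, which also satisfies the conclusion of Lemma~\ref{embedding}. Taking $\mathbf G$ terminal gives an arrow $\mathbf F'_m\to\mathbf F_0$. Now apply the lemma to the two sequences alternately, with $f$ an identity and $g$ the last arrow constructed. We obtain a ladder between the two sequences of free groups. Wedges of circles are aspherical, so it is realized by a ladder in the homotopy category. Hence $\Omega(Y_\Gamma)$ and $\Omega(Y_{\Gamma'})$ are shape equivalent.

The final assertion follows from Proposition~\ref{upper}, the finite minimal subshifts all having a circle as their tiling space.
\end{proof}

\end{document}
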